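\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pn}{\mathcal{P}_{n}}
\newcommand{\Pt}{\widetilde{\mathcal{P}}_{n}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\begin{document}

\title{Quantized branching coefficients for classical Lie groups\\
from the Weyl character formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lecouvey identified the stable $q$-analogues of the branching coefficients from
a classical group to a product of linear groups with $q$-analogues of tensor
product multiplicities, and expanded them in terms of polynomials of type $A$.
We deduce his theorem in a few lines from Weyl's character formula. The point
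is that a sign change in the Weyl group always produces a negative exponent.
\end{abstract}

\section{Introduction}

The multiplicities in the restriction of an irreducible $GL_{n}$-module to a
Levi subgroup $GL_{\eta}=GL_{\eta_{1}}\times\cdots\times GL_{\eta_{r}}$ are
Littlewood-Richardson coefficients, so they are also tensor product
multiplicities. Shimozono and Weyman \cite{SW} studied $q$-analogues
$K^{\eta}_{\lambda,\mu}(q)$ of these numbers, which reduce to the
Kostka-Foulkes polynomials when $GL_{\eta}$ is a torus.

In \cite{Lec}, Lecouvey extended this picture to $G=SO_{2n+1}$, $Sp_{2n}$ and
$SO_{2n}$. The $q$-analogues attached to $GL_{\eta}\subset G$ have a stable
limit $\widetilde{K}(q)$, which he expanded in terms of the polynomials
$K^{\eta}(q)$ \cite[Theorem 3.2.4]{Lec}. His main result
\cite[Theorem 4.4.2]{Lec} identifies these limits with $q$-analogues
$\mathfrak{D}(q)$ of tensor product multiplicities. It also writes them as
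combinations of the $K^{\eta}(q)$ whose coefficients are, up to a power of $q$,
the multiplicities of a polynomial $GL_{n}$-module in the irreducible modules
of a classical group. The torus case had been treated in \cite{Lec0} and,
uniformly in the type, by Lecouvey and Shimozono \cite{LS}. The same
combinations had been obtained from creation operators by Shimozono and
Zabrocki \cite{SZ}. The theorem was later used in \cite{LOS} to equate stable
one-dimensional sums with parabolic Lusztig $q$-analogues. Related
decompositions and dualities for $q$-analogues of weight multiplicities are
proved in \cite{Lec2} and \cite{GILL}.

The proof in \cite{Lec} reaches the branching coefficients by a detour. A
convolution of partition functions is straightened into an alternating sum over
$S_{n}$. The weights are then translated until this sum agrees with Kostant's
branching formula. Finally the translation is undone by quoting a
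Littlewood-type rule for the restriction from $G$ to $GL_{n}$ (see \cite{KT}).
The shorter route of \cite{LS} ends with sums of Littlewood-Richardson
coefficients, so the same rule is needed to read its result in terms of
branching.

\bigskip

Our purpose is to remove this detour. In Weyl's numerator, every term coming
from outside $S_{n}$ has a negative exponent, so it is invisible to polynomial
$GL_{n}$-modules. It follows at once that the branching coefficients in question
are the matrix entries of the multiplication by one symmetric series
$\Omega_{G}$ (Proposition \ref{key}). A column of this matrix gives the main
theorem (Theorem \ref{main}), and a row gives the expansion of the stable limit
(Theorem \ref{stable}). The only input is Weyl's character formula. These proofs
use no branching rule, no straightening law and no Littlewood-Richardson
coefficient, and they treat the three types together.

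The same observation, applied to $GL_{N}$, shows that $\mathfrak{D}(1)$ is a
tensor product multiplicity (Proposition \ref{tensor}). This replaces the
universal characters, Jacobi-Trudi determinants and operators on formal series
of \cite[\S 4.1 and \S 4.4]{Lec}.

Several ingredients are borrowed. The symmetry of $\Omega_{G}$ and the
involution $\iota$ of \S\ref{sec_main} are used in \cite{Lec0,Lec}.
Multiplication by $\Omega_{G}$ and its adjoint are basic tools of \cite{SZ}.
Lemma \ref{recip} is a form of Littlewood's restriction rule \cite{Li}, of which
other proofs are given in \cite{Kn,HTW}. Expanding Weyl's determinant to obtain
a branching rule is a classical device, for which see \cite{RS}. We refer
throughout to the arXiv version of \cite{Lec}. Its main statement contains two
misprints, and its tensor product needs a modification for $SO_{2n+1}$. The
remarks of Section 4 show by examples that these corrections are necessary.

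\bigskip

Section 2 fixes the notation. Section 3 contains the key proposition and its
application to the stable limit. The main theorem is proved in Section 4.

\section{Background}

\subsection{Alternants}

Let $\Pt$ be the set of weakly decreasing elements of $\Z^{n}$, and
$\Pn\subset\Pt$ the set of partitions with at most $n$ parts. Put
$\kappa=(1,\ldots,1)$ and $\rho=(n-1,\ldots,1,0)$. The monomial
$x^{\beta}=x_{1}^{\beta_{1}}\cdots x_{n}^{\beta_{n}}$ has degree
$|\beta|=\beta_{1}+\cdots+\beta_{n}$. For formal sums
$f=\sum f_{\beta}x^{\beta}$ and $g=\sum g_{\beta}x^{\beta}$ over $\Z^{n}$, we
write $\overline{f}=\sum f_{\beta}x^{-\beta}$ and, if one of them is finite,
$\langle f,g\rangle=\sum f_{\beta}g_{\beta}$. This is the constant term of
$\overline{f}g$. Hence
\begin{equation}
\langle f,hg\rangle=\langle\overline{h}f,g\rangle \label{adj}
\end{equation}
whenever two of $f,g,h$ are finite. For $\gamma\in\Pt$ set
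\[
a_{\gamma}=\det\bigl(x_{i}^{\gamma_{j}+n-j}\bigr)
=\sum_{\sigma\in S_{n}}\sgn(\sigma)\,x^{\sigma(\gamma+\rho)}.
\]
The $a_{\gamma}$ form an orthogonal basis of the antisymmetric Laurent
polynomials, and $\langle a_{\gamma},a_{\gamma}\rangle=n!$. Those with
$\gamma\in\Pn$ span the antisymmetric polynomials. The irreducible module
$V^{GL_{n}}(\gamma)$ has character $s_{\gamma}=a_{\gamma}/a_{0}$, where
$a_{0}=x^{\rho}\prod_{i<j}(1-x_{j}/x_{i})$.

\subsection{Characters of the classical groups}

Let $G$ be $SO_{2n+1}$, $Sp_{2n}$ or $SO_{2n}$. Its positive roots are the
positive roots $\varepsilon_{i}-\varepsilon_{j}$ $(i<j)$ of its Levi subgroup
$GL_{n}$, together with the set $\Theta_{G}$ below. Their half sum is
$\rho_{G}=\rho+c\kappa$. The last column defines a group $\widehat{G}$ used in
Section 4.
\[
\begin{array}{|l|l|c|l|}
\hline
G & \Theta_{G} & c & \widehat{G}\rule{0pt}{2.6ex}\\ \hline
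SO_{2n+1} & \varepsilon_{i}+\varepsilon_{j}\ (i<j),\ \ \varepsilon_{i} & 1/2 & SO_{2n+1}\\
Sp_{2n} & \varepsilon_{i}+\varepsilon_{j}\ (i\leq j) & 1 & SO_{2n}\\
SO_{2n} & \varepsilon_{i}+\varepsilon_{j}\ (i<j) & 0 & Sp_{2n}\\ \hline
\end{array}
\]
The Weyl group $W_{G}$ consists of the signed permutations, with an even number
of sign changes if $G=SO_{2n}$. Consider the power series
\[
\Omega_{G}(x)=\prod_{\alpha\in\Theta_{G}}(1-x^{\alpha})^{-1}
=\sum_{d}\Omega_{G,d}.
\]
Its component $\Omega_{G,d}$ of degree $d$ is a symmetric polynomial, equal to
zero for $d<0$. For a dominant weight $\nu\in\Z^{n}$, let $\chi^{G}_{\nu}$ be
the character of the irreducible module $V^{G}(\nu)$. Weyl's character formula
\cite[\S 24.1]{FH}, divided by $x^{c\kappa}$, reads
\begin{equation}
a_{0}\,\chi^{G}_{\nu}=\overline{\Omega}_{G}\,A_{\nu},
\qquad\text{where}\quad
A_{\nu}=\sum_{w\in W_{G}}\sgn(w)\,x^{w(\nu+\rho_{G})-c\kappa}. \label{weyl}
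\end{equation}
We write $b^{G}_{\nu,\gamma}=[V^{G}(\nu):V^{GL_{n}}(\gamma)]$ for the branching
coefficients from $G$ to $GL_{n}$. Thus
$a_{0}\chi^{G}_{\nu}=\sum_{\gamma\in\Pt}b^{G}_{\nu,\gamma}a_{\gamma}$.

\section{Generalized Lusztig $q$-analogues}

\subsection{Branching coefficients as matrix entries}

\begin{lemma}\label{neg}
Let $\nu\in\Pn$. Every monomial of $A_{\nu}-a_{\nu}$ has a negative exponent,
and has degree less than $|\nu+\rho|-2\nu_{n}$.
\end{lemma}

\begin{proof}
The terms of $A_{\nu}$ with $w\in S_{n}$ add up to $a_{\nu}$. The coordinates of
$\xi=\nu+\rho_{G}$ satisfy $\xi_{i}>\nu_{n}\geq0$, except that
$\xi_{n}=\nu_{n}$ for $SO_{2n}$. An element $w\notin S_{n}$ changes at least one
sign, and at least two for $SO_{2n}$. So it changes the sign of some
$\xi_{i}>\nu_{n}$. Its monomial then has the exponent $-\xi_{i}-c<0$, and has
degree at most $|\nu+\rho|-2\xi_{i}$.
\end{proof}

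\begin{proposition}\label{key}
Let $\nu\in\Pn$ and $\gamma\in\Pt$. If $\gamma\in\Pn$, or if
$|\nu|-|\gamma|\leq2\nu_{n}$, then
\[
n!\,b^{G}_{\nu,\gamma}=\langle a_{\nu},\Omega_{G}\,a_{\gamma}\rangle.
\]
\end{proposition}

\begin{proof}
By (\ref{weyl}) and (\ref{adj}),
$n!\,b^{G}_{\nu,\gamma}=\langle a_{0}\chi^{G}_{\nu},a_{\gamma}\rangle
=\langle A_{\nu},\Omega_{G}\,a_{\gamma}\rangle$.
In the first case $\Omega_{G}\,a_{\gamma}$ has no negative exponent. In the
second, its monomials have degree at least
$|\gamma+\rho|\geq|\nu+\rho|-2\nu_{n}$. In both cases it is orthogonal to
$A_{\nu}-a_{\nu}$ by the lemma.
\end{proof}

\subsection{The stable limit and its decomposition}

Let $\eta=(\eta_{1},\ldots,\eta_{r})$ be a composition of $n$. It cuts
$\{1,\ldots,n\}$ into consecutive blocks. Let $E_{\eta}$ be the set of pairs
$i<j$ lying in different blocks, and put
\[
F_{\eta}=\prod_{(i,j)\in E_{\eta}}(1-qx_{i}/x_{j})^{-1}.
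\]
This series is homogeneous of degree $0$ in $x$, with coefficients in $\Z[q]$.
If $P=\sum\mathcal{P}(\beta)x^{\beta}$ is the generating series of a partition
function, then
\[
\langle a_{\lambda},x^{\mu+\rho}P\rangle
=\sum_{\sigma\in S_{n}}\sgn(\sigma)\,
\mathcal{P}\bigl(\sigma(\lambda+\rho)-\mu-\rho\bigr).
\]
So the $q$-analogues for $GL_{\eta}\subset GL_{n}$ and the stable $q$-analogues
for $GL_{\eta}\subset G$, defined in \cite{Lec} by such alternating sums, are
\begin{equation}
K^{\eta}_{\lambda,\mu}(q)=\langle a_{\lambda},x^{\mu+\rho}F_{\eta}\rangle,
\qquad
\widetilde{K}^{G,\eta}_{\lambda,\mu}(q)
=\langle a_{\lambda},x^{\mu+\rho}F_{\eta}\,\Omega_{G}(q^{1/2}x)\rangle.
\label{defK}
\end{equation}
Here $\lambda\in\Pt$ and $\mu\in\Z^{n}$. Each root has weight $q$, except for the
short roots of $SO_{2n+1}$, which have weight $q^{1/2}$ as in \cite{LS}. Note
that $K^{\eta}_{\lambda,\mu}(q)=0$ unless $|\lambda|=|\mu|$.

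\begin{theorem}[{\cite[Theorem 3.2.4]{Lec}}]\label{stable}
Let $\lambda\in\Pn$ and $\mu\in\Z^{n}$ with $d=|\lambda|-|\mu|\geq0$. For every
integer $k\geq d/2$,
\[
\widetilde{K}^{G,\eta}_{\lambda,\mu}(q)=q^{d/2}\sum_{\gamma\in\Pt}
[V^{G}(\lambda+k\kappa):V^{GL_{n}}(\gamma+k\kappa)]\,K^{\eta}_{\gamma,\mu}(q).
\]
\end{theorem}

\begin{proof}
Only $\Omega_{G,d}$ contributes to (\ref{defK}), so the left side is
$q^{d/2}\langle\overline{\Omega}_{G,d}\,a_{\lambda},x^{\mu+\rho}F_{\eta}\rangle$.
The antisymmetric Laurent polynomial $\overline{\Omega}_{G,d}\,a_{\lambda}$ is a
combination of the $a_{\gamma}$ with $|\gamma|=|\mu|$. Multiplication by
$x^{k\kappa}$ preserves the pairing, so the coefficient of $a_{\gamma}$ is
\[
\tfrac{1}{n!}\langle a_{\lambda},\Omega_{G}\,a_{\gamma}\rangle
=\tfrac{1}{n!}\langle a_{\lambda+k\kappa},\Omega_{G}\,a_{\gamma+k\kappa}\rangle
=b^{G}_{\lambda+k\kappa,\gamma+k\kappa}
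\]
by the second case of Proposition \ref{key}.
\end{proof}

\noindent\textbf{Remark:} Lemma \ref{neg} also gives the stabilization itself
\cite[Lemma 3.2.1]{Lec}, for any Levi subgroup. Let $P$ be the generating series
of its $q$-partition function. The $q$-analogue defined by summing over all of
$W_{G}$ is $\langle A_{\lambda},x^{\mu+\rho}P\rangle$. As $P$ has no monomial of
negative degree, for $k\geq d/2\geq0$ we get
\[
\langle A_{\lambda+k\kappa},x^{\mu+k\kappa+\rho}P\rangle
=\langle a_{\lambda+k\kappa},x^{\mu+k\kappa+\rho}P\rangle
=\langle a_{\lambda},x^{\mu+\rho}P\rangle.
\]

\section{Duality with tensor product coefficients}

\subsection{The main identity}\label{sec_main}

Let $\lambda\in\Pn$ and $\bmu=(\mu^{(1)},\ldots,\mu^{(r)})$ with
$\mu^{(p)}\in\mathcal{P}_{\eta_{p}}$. Let $\mu\in\Z^{n}$ be the concatenation of
the $\mu^{(p)}$. In our notation, the polynomial defined in \cite[\S 4.4]{Lec}
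is
\begin{equation}
\mathfrak{D}^{\lambda,G}_{\bmu}(q)
=\langle a_{\lambda},x^{\mu+\rho}F_{\eta}\,
\Omega_{\widehat{G}}(q^{1/2}x^{-1})\rangle. \label{defD}
\end{equation}
Fix an integer $M$ at least as large as every coordinate of $\lambda$ and $\mu$.
Write $\widehat{\beta}=(M-\beta_{n},\ldots,M-\beta_{1})$ and
$\overline{\eta}=(\eta_{r},\ldots,\eta_{1})$.

\begin{theorem}[{\cite[Theorem 4.4.2]{Lec}}]\label{main}
For $G=SO_{2n+1}$, $Sp_{2n}$ or $SO_{2n}$,
\[
\mathfrak{D}^{\lambda,G}_{\bmu}(q)
=\widetilde{K}^{\widehat{G},\overline{\eta}}_{\widehat{\lambda},\widehat{\mu}}(q)
=q^{\frac{|\mu|-|\lambda|}{2}}\sum_{\nu\in\Pn}
[V^{\widehat{G}}(\nu):V^{GL_{n}}(\lambda)]\,K^{\eta}_{\nu,\mu}(q).
\]
\end{theorem}

\begin{proof}
The substitution $\iota:x_{i}\mapsto x_{n+1-i}^{-1}$ sends $F_{\eta}$ to
$F_{\overline{\eta}}$ and $\Omega_{\widehat{G}}(q^{1/2}x^{-1})$ to
$\Omega_{\widehat{G}}(q^{1/2}x)$. The map $f\mapsto x^{(M+n-1)\kappa}\iota(f)$
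permutes the monomials, so it preserves the pairing. It sends $x^{\mu+\rho}$ to
$x^{\widehat{\mu}+\rho}$. It sends $a_{\lambda}$ to $a_{\widehat{\lambda}}$, as
one sees by reversing both the rows and the columns of the determinant. Applying
it to both arguments in (\ref{defD}) gives the first equality.

Put $d=|\mu|-|\lambda|$. Since $\Omega_{\widehat{G},d}\,a_{\lambda}$ is an
antisymmetric polynomial, the first case of Proposition \ref{key} gives
\begin{equation}
\Omega_{\widehat{G},d}\,a_{\lambda}
=\sum_{\nu\in\Pn,\ |\nu|=|\lambda|+d}b^{\widehat{G}}_{\nu,\lambda}\,a_{\nu}.
\label{col}
\end{equation}
Only the component $\Omega_{\widehat{G},d}$ contributes to (\ref{defD}). Hence,
by (\ref{adj}) and (\ref{col}),
\[
\mathfrak{D}^{\lambda,G}_{\bmu}(q)
=q^{d/2}\langle\Omega_{\widehat{G},d}\,a_{\lambda},x^{\mu+\rho}F_{\eta}\rangle
=q^{d/2}\sum_{\nu\in\Pn}b^{\widehat{G}}_{\nu,\lambda}\,K^{\eta}_{\nu,\mu}(q),
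\]
which completes the proof.
\end{proof}

\noindent\textbf{Remarks:}

\noindent(i) In \cite{Lec} the weight of the short roots of $SO_{2n+1}$ is printed
as $q^{2}$, although the computations there use $q^{1/2}$. The first equality
and its proof hold for either weight. The second needs $q^{1/2}$: for $n=1$,
$\lambda=(0)$ and $\mu=(1)$, the left side is the weight of the short root and
the right side is $q^{1/2}$.

\noindent(ii) In \cite{Lec} one symbol denotes the Levi subgroup in both the
second and the third expression. The blocks must be reversed as above. For
$\eta=(1,2)$, $\lambda=(2,0,0)$ and $\mu=(1,1,0)$, one has
$\mathfrak{D}^{\lambda,G}_{\bmu}(q)=K^{\eta}_{\lambda,\mu}(q)=q$ but
$K^{\overline{\eta}}_{\lambda,\mu}(q)=0$.

\noindent(iii) One has $\Omega_{G}=\sum_{\gamma}s_{\gamma}$, summed over all
partitions for $SO_{2n+1}$, over those with even rows for $Sp_{2n}$, and over
those with even columns for $SO_{2n}$ \cite[I.5, Examples 4 and 5]{Mac}. So the
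rule $b^{G}_{\nu,\lambda}=\sum_{\gamma}c^{\nu}_{\gamma,\lambda}$ in terms of
Littlewood-Richardson coefficients, which is an input in \cite{Lec}, follows
from (\ref{col}) in every rank.

\subsection{The coefficients $\mathfrak{D}^{\lambda,G}_{\bmu}(1)$}

Theorem \ref{main} does not depend on this paragraph, in which we interpret
$\mathfrak{D}^{\lambda,G}_{\bmu}(1)$ as a tensor product multiplicity. Let
$G\subset GL_{N}$ be the defining embedding, with $N=2n$ or $2n+1$.

\begin{lemma}\label{recip}
Let $H=SO_{2n}$ if $G$ is symplectic and $H=Sp_{2n}$ if $G$ is orthogonal. Then
$[V^{GL_{N}}(\nu):V^{G}(\lambda)]=b^{H}_{\nu,\lambda}$ for all
$\lambda,\nu\in\Pn$.
\end{lemma}

\begin{proof}
Put $m=N-n$, $y=(y_{1},\ldots,y_{m})$ and $v(y)=\prod_{i<j}(y_{i}-y_{j})$. By
Weyl's formula for $GL_{N}$, the product
$s_{\nu}(x,y)\,a_{0}\,v(y)\prod_{i,j}(x_{i}-y_{j})$ is the alternant in $(x,y)$
with exponents $\nu+\rho+m\kappa$ followed by $m-1,\ldots,0$. The terms in which
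the $y_{j}$ receive the last $m$ exponents add up to $x^{m\kappa}a_{\nu}v(y)$. In
every other term some $x_{i}$ has exponent less than $m$. Dividing by
$x^{m\kappa}v(y)$ gives
\[
a_{0}\,s_{\nu}(x,y)\prod_{i,j}(1-y_{j}/x_{i})=a_{\nu}+R,
\]
where each monomial of $R$ contains a negative power of some $x_{i}$. Moreover
$R$ is polynomial in $y$, because the left side is.

Restrict to the torus of $G$ by setting $y_{i}=x_{i}^{-1}$ for $i\leq n$, and
$y_{n+1}=1$ if $N$ is odd. This can only lower the exponents of the $x_{i}$, so
each monomial of $R$ keeps a negative exponent. The product over $i,j$ becomes
$(\overline{\Omega}_{G}\overline{\Omega}_{H})^{-1}$, as one sees by splitting
the pairs $i,j\leq n$ into $i\leq j$ and $i>j$. Write the restricted character
as $\sum_{\tau}m_{\tau}\chi^{G}_{\tau}$. Then (\ref{weyl}) gives
\[
\sum_{\tau}m_{\tau}A_{\tau}=\overline{\Omega}_{H}\,(a_{\nu}+R).
\]
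Pair both sides with $a_{\lambda}$. The left side gives $n!\,m_{\lambda}$, since
the weights $\tau+\rho_{G}$ lie in distinct free $W_{G}$-orbits. The right side
gives $\langle a_{\nu}+R,\Omega_{H}a_{\lambda}\rangle
=\langle a_{\nu},\Omega_{H}a_{\lambda}\rangle=n!\,b^{H}_{\nu,\lambda}$.
\end{proof}

For $G=Sp_{2n}$ or $SO_{2n}$, let $\mathfrak{V}^{G}(\nu)$ be the restriction of
$V^{GL_{N}}(\nu)$ to $G$. For $G=SO_{2n+1}$, let it be the restriction of
$\bigoplus_{\tau}V^{GL_{N}}(\tau)$, where $\tau$ runs over the partitions
obtained from $\nu$ by removing at most one box from each row.

\begin{proposition}\label{tensor}
The multiplicity of $V^{G}(\lambda)$ in
$\mathfrak{V}^{G}(\mu^{(1)})\otimes\cdots\otimes\mathfrak{V}^{G}(\mu^{(r)})$ is
$\mathfrak{D}^{\lambda,G}_{\bmu}(1)$.
\end{proposition}

\begin{proof}
In the ring of symmetric functions, write
$s_{\mu^{(1)}}\cdots s_{\mu^{(r)}}=\sum_{\nu}c^{\nu}_{\bmu}s_{\nu}$. Only
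partitions $\nu\in\Pn$ occur, since $\eta_{1}+\cdots+\eta_{r}=n$. By
\cite[I, (5.9)]{Mac}, $c^{\nu}_{\bmu}$ is also the coefficient of
$\prod_{p}s_{\mu^{(p)}}(x^{(p)})$ in $s_{\nu}(x)$, where $x^{(p)}$ is the $p$-th
block of variables. Hence it is the coefficient of $x^{\mu}$ in
\[
s_{\nu}(x)\prod_{i<j,\ (i,j)\notin E_{\eta}}(1-x_{j}/x_{i})
=x^{-\rho}a_{\nu}\overline{F}_{\eta}\big|_{q=1},
\]
that is, $c^{\nu}_{\bmu}=K^{\eta}_{\nu,\mu}(1)$. By Theorem \ref{main}, it now
suffices to check that $s_{\nu}\mapsto\operatorname{char}\mathfrak{V}^{G}(\nu)$
respects products and that
$[\mathfrak{V}^{G}(\nu):V^{G}(\lambda)]=b^{\widehat{G}}_{\nu,\lambda}$. For
$Sp_{2n}$ and $SO_{2n}$ the first fact is clear and the second is Lemma
\ref{recip}.

Let $G=SO_{2n+1}$. The map $s_{\nu}\mapsto\sum_{\tau}s_{\tau}$ is a ring
homomorphism, because it is the conjugate of
$f(z_{1},z_{2},\ldots)\mapsto f(1,z_{1},z_{2},\ldots)$ by the ring involution
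that transposes the partitions indexing Schur functions \cite[I.3 and I.5]{Mac}.
This gives the first fact. Next,
$\Omega_{SO_{2n+1}}=\Omega_{Sp_{2n}}\prod_{i}(1+x_{i})$. By Pieri's rule,
$a_{\tau}\prod_{i}(1+x_{i})$ is the sum of the $a_{\nu}$ with $\nu\in\Pn$ and
$\nu-\tau\in\{0,1\}^{n}$. So (\ref{col}) yields
$b^{SO_{2n+1}}_{\nu,\lambda}=\sum_{\tau}b^{Sp_{2n}}_{\tau,\lambda}$, and Lemma
\ref{recip} gives the second fact.
\end{proof}

\noindent\textbf{Remark:} In \cite[Proposition 4.4.1]{Lec}, the plain restriction
of $V^{GL_{N}}(\nu)$ is used for $SO_{2n+1}$ as well. This fails for $n=1$,
$\lambda=(0)$ and $\mu=(1)$, where the multiplicity is $0$ and
$\mathfrak{D}^{\lambda,SO_{3}}_{\bmu}(1)=1$. The proof above shows that, with
plain restrictions to $SO_{2n+1}$, the multiplicity is
$\mathfrak{D}^{\lambda,SO_{2n}}_{\bmu}(1)$.

\section{Question}

Before stabilization, the $q$-analogue for $GL_{\eta}\subset G$ differs from its
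limit by $\langle A_{\lambda}-a_{\lambda},x^{\mu+\rho}P\rangle$. We have only
used the cases where this term vanishes. Can it be controlled well enough to
deduce the positivity in \cite[Conjecture 3.1.4]{Lec}, for these Levi subgroups
of $Sp_{2n}$ and $SO_{2n}$, from the case of $GL_{n}$?

\begin{thebibliography}{99}

\bibitem{FH} W. Fulton and J. Harris, \emph{Representation theory}, Graduate
Texts in Mathematics 129, Springer, 1991.

\bibitem{GILL} T. Gerber, B. Ion, C. Lecouvey and C. Lenart, \emph{Quantized
Howe-type dualities via Koornwinder polynomials and the $X=K$ phenomenon},
arXiv:2607.03966.

\bibitem{HTW} R. Howe, E.-C. Tan and J. F. Willenbring, \emph{Stable branching
rules for classical symmetric pairs}, Trans. Amer. Math. Soc. 357 (2005),
1601--1626.

\bibitem{Kn} A. W. Knapp, \emph{Geometric interpretations of two branching
theorems of D. E. Littlewood}, J. Algebra 270 (2003), 728--754.

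\bibitem{KT} K. Koike and I. Terada, \emph{Young diagrammatic methods for the
restriction of representations of complex classical Lie groups to reductive
subgroups of maximal rank}, Adv. Math. 79 (1990), 104--135.

\bibitem{Lec0} C. Lecouvey, \emph{Branching rules, Kostka-Foulkes polynomials
and $q$-multiplicities in tensor product for the root systems $B_{n}$, $C_{n}$
and $D_{n}$}, arXiv:math/0412548.

\bibitem{Lec} C. Lecouvey, \emph{Quantization of branching coefficients for
classical Lie groups}, arXiv:math/0602089.

\bibitem{Lec2} C. Lecouvey, \emph{Parabolic restrictions and double deformations
of weight multiplicities}, arXiv:2412.10003.

\bibitem{LOS} C. Lecouvey, M. Okado and M. Shimozono, \emph{Affine crystals,
one-dimensional sums and parabolic Lusztig $q$-analogues}, Math. Z. 271 (2012),
819--865.

\bibitem{LS} C. Lecouvey and M. Shimozono, \emph{Lusztig's $q$-analogue of
weight multiplicity and one-dimensional sums for affine root systems},
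arXiv:math/0508511.

\bibitem{Li} D. E. Littlewood, \emph{The theory of group characters and matrix
representations of groups}, second edition, Oxford University Press, 1950.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials},
second edition, Oxford University Press, 1995.

\bibitem{RS} C. S. Rajan and S. Shrivastava, \emph{Relative Weyl character
formula, relative Pieri formulas and branching rules for classical groups},
arXiv:2310.00323.

\bibitem{SW} M. Shimozono and J. Weyman, \emph{Graded characters of modules
supported in the closure of a nilpotent conjugacy class}, European J. Combin. 21
(2000), 257--288.

\bibitem{SZ} M. Shimozono and M. Zabrocki, \emph{Deformed universal characters
for classical and affine algebras}, arXiv:math/0404288.

\end{thebibliography}

\end{document}
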